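\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\HP}{\mathbb H}
\newcommand{\PK}{\mathcal P_n(K)}
\newcommand{\GG}{\mathcal G}
\newcommand{\UU}{\mathcal U}
\newcommand{\ze}{\zeta}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{othm}{Theorem}
\renewcommand{\theothm}{\Alph{othm}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Exact asymptotics in Tur\'an's inequality]{The exact asymptotics of Tur\'an type converse Markov inequalities in $L^q$ on convex domains}
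\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1939 Tur\'an and Er\H od began to study how small the ratio $\|p'\|/\|p\|$ can be for a polynomial $p$ of degree $n$ with all its zeroes in a compact convex domain $K$. Later work has concentrated on the growth order of the minimum, first in the maximum norm and then in $L^q(\partial K)$.

We determine its exact asymptotics. For every compact convex domain the minimum is $(\tau(K)+o(1))n$, uniformly for $1\le q\le\infty$. The constant $\tau(K)$ does not depend on $q$: it is the least field strength which a unit charge in $K$ can produce at a boundary point of maximal potential. No regularity of the boundary is assumed. For the unit half-disk we find $\tau=(1-T^2)/2=0.19584\ldots$, where $(1+T)^{1+T}(1-T)^{1-T}=2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K\subset\CC$ be a \emph{convex domain}, that is, a compact convex set with nonempty interior. We write $\Gamma$ for its boundary, $L$ for the length of $\Gamma$, $d$ for its diameter and $w$ for its minimal width. Let $\PK$ consist of the polynomials of degree $n$ having no zero outside $K$. Our subject is the inverse Markov factor
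$$
M_{n,q}(K):=\inf_{p\in\PK}\frac{\|p'\|_q}{\|p\|_q}\qquad(0<q\le\infty),
$$
where $\|\cdot\|_q$ is the $L^q$ norm with respect to arc length on $\Gamma$. The first result about it concerns the closed unit disk $\DD$, see \cite{Tur}.

\begin{othm}[Tur\'an]\label{A}
If $p\in\mathcal P_n(\DD)$, then $|p'|\ge\frac n2|p|$ on the unit circle. Moreover, $M_{n,\infty}(\DD)=n/2$.
\end{othm}

Tur\'an's proof uses the fact that every zero contributes positively to the normal component of $p'/p$. It extends to the $R$-circular domains of Levenberg and Poletsky \cite{LP}, but it gives nothing on a straight piece of the boundary. Er\H od \cite{Er} dealt with short straight pieces by a capacity argument, which shows that the maximality of $|p|$ at a point restricts the position of the zeroes. The order in the maximum norm was settled in \cite{Rev}.

\begin{othm}[Hal\'asz--R\'ev\'esz]\label{B}
Every convex domain satisfies $M_{n,\infty}(K)\ge0.0003\,wd^{-2}n$ for all $n$.
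\end{othm}

In the other direction Komarov \cite{Kom}, improving a bound of \cite{Rev}, proved that $M_{n,\infty}(K)\le28\,wd^{-2}n$ for $n>d^2/w^2$. Upper estimates of this form for finite $q$ are given in \cite{GGR}.

For $1\le q<\infty$ Glazyrina and R\'ev\'esz obtained lower estimates of order $n$ for domains of positive depth, including the smooth ones \cite{GR1}, for generalized Er\H od domains \cite{GR2}, and for polygons \cite{GR4}. They conjectured that the order is $n$ for all convex domains \cite[Conjecture~1]{GR2}. Their general result \cite{GR3} loses a logarithm.

\begin{othm}[Glazyrina--R\'ev\'esz]
For every convex domain and $1\le q<\infty$ we have $M_{n,q}(K)\ge c_K\,n/\log n$ for $n\ge n_0(K)$, with some $c_K>0$.
\end{othm}

These results concern the order of growth. Theorem~\ref{A} also gives the best constant, and the purpose of this paper is to find its counterpart for an arbitrary convex domain. We prove that $M_{n,q}(K)/n$ converges, identify the limit, and show that it is the same for all $1\le q\le\infty$. To our knowledge the limit was previously available only in cases where Tur\'an's pointwise estimate happens to be sharp.

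\section{Formulation of the results}

Measures are positive unless stated otherwise. For a finite measure $\mu$ of compact support put
$$
U^\mu(z):=\int\log|z-t|\,d\mu(t).
$$
Outside the support, $|\nabla U^\mu(z)|=\left|\int(z-t)^{-1}d\mu(t)\right|$.

\begin{definition}
A probability measure $\mu$ on $K$ and a point $\ze\in\Gamma\setminus\supp\mu$ form an \emph{admissible pair} if $U^\mu(\ze)=\max_KU^\mu$. We set
$$
\tau=\tau(K):=\inf\left\{\left|\int\frac{d\mu(t)}{\ze-t}\right|~:~(\mu,\ze)\text{ is admissible}\right\}.
$$
\end{definition}

\begin{theorem}\label{main}
For every convex domain $K$,
\begin{equation}\label{limit}
\lim_{n\to\infty}\frac{M_{n,q}(K)}n=\tau(K)
\end{equation}
uniformly for $1\le q\le\infty$. Moreover, $\tau(K)=\inf_nM_{n,\infty}(K)/n$.
\end{theorem}

Thus an inequality $\|p'\|_\infty\ge cn\|p\|_\infty$, valid on all the classes $\PK$, carries over to every $L^q$, $q\ge1$, with asymptotically the same constant. The estimates quoted above give
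$$
0.0003\,w/d^2\le\tau(K)\le28\,w/d^2 .
$$
Since $M_{n,q}(K)\ge0.022/d$ for all $n$ and $q\ge1$ by \cite[Lemma~3]{GR1}, the conjecture of Glazyrina and R\'ev\'esz for $q\ge1$ is a consequence.

\begin{corollary}\label{higher}
For every convex domain, every $1\le q\le\infty$ and every fixed $j\ge1$,
$$
\lim_{n\to\infty}n^{-j}\inf_{p\in\PK}\frac{\|p^{(j)}\|_q}{\|p\|_q}=\tau(K)^j.
$$
\end{corollary}

A \emph{corner} is a boundary point with more than one supporting line, and $K$ is \emph{smooth} if it has no corners. Given a boundary point $\ze$ of a convex set and an outer unit normal $\mathbf n$ there, we write
$$
P_\ze(t):=\Re\frac{\mathbf n}{\ze-t}\quad(t\ne\ze),\qquad P_\ze(\ze):=0.
$$
This is Tur\'an's kernel; it is nonnegative on the set.

\begin{theorem}\label{smooth}
If $K$ is smooth, then \eqref{limit} holds also for each $0<q<1$, and
\begin{equation}\label{LP}
\tau(K)=\min\int P_\ze\,d\mu ,
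\end{equation}
where the minimum is taken over all $\ze\in\Gamma$ and all probability measures $\mu$ on $K$ with $U^\mu\le U^\mu(\ze)$ on $K$.
\end{theorem}

For fixed $\ze$, \eqref{LP} is a linear programming problem. The next result evaluates $\tau$ for a domain having a straight side and two corners.

\begin{theorem}\label{half}
Let $T_*=0.779944\ldots$ be the root of $(1+T)^{1+T}(1-T)^{1-T}=2$ in $(0,1)$. For $K=\{z\in\DD:\Im z\ge0\}$ we have
$$
\tau(K)=\frac{1-T_*^2}2=0.195843\ldots
$$
\end{theorem}

The main work lies in the lower estimate for finite $q$. In Section~\ref{s:flat} we show that, away from the corners, either $|p|$ is negligible or $|p'/p|$ is at least about $\tau n$. This is a sharp version of the type of alternative used in \cite{GR1,GR2}. It says nothing within distance $O(1/n)$ of a corner, where the whole norm may be concentrated. Magnifying such a neighbourhood leads to an inequality for entire functions in a sector, which is proved in Section~\ref{s:sector} by averaging over dilations.

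The argument uses compactness and gives no rate of convergence. It leaves open whether \eqref{limit} holds for $q<1$ when there are corners.

\section{Technical preparations from potential theory}

Let $\HP:=\{\Im z\ge0\}$. A \emph{sector} is a closed convex angular region of opening in $(0,\pi]$. Its boundary points other than a corner are called \emph{flat}. For closed convex sets, $E_k\to E$ means that $\dist(\cdot,E_k)\to\dist(\cdot,E)$ locally uniformly. In that case compact subsets of the interior of $E$ eventually lie in $E_k$, limits of boundary points are boundary points, and limits of outer normals are outer normals.

We use the following standard facts on subharmonic functions, see \cite[Theorems 3.2.12, 3.2.13]{Hor} and \cite[Section 3.8]{Rans}.
\begin{itemize}
\item[(F1)] A sequence which is locally uniformly bounded above in a domain either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function.
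\item[(F2)] If $V_k\to V$ in $L^1_{\rm loc}$, then the Riesz measures converge vaguely, and the convergence is locally uniform where the $V_k$ are harmonic. Further, $\limsup\max_EV_k\le\max_EV$ for compact $E$, and $\limsup V_k(z_k)\le V(z)$ if $z_k\to z$.
\item[(F3)] If $V$ is subharmonic in $\CC$ and $V\le0$ a.e.\ on a closed convex set with nonempty interior, then $V\le0$ on the whole set.
\end{itemize}
Recall also that weak convergence of measures on a fixed compact set implies $L^1_{\rm loc}$ convergence of their potentials.

Let $\nu$ be a measure on a compact convex set $E$, let $z\notin E$, and let $z'\in E$ be nearest to $z$. Then $U^\nu$ increases along the ray from $z$ in the direction $z-z'$, because each distance $|z-t|$ does. We refer to this as \emph{outward monotonicity}. Moving a unit distance along these rays gives the following.
\begin{itemize}
\item[(F4)] Let convex domains $E_k$ tend to $E$, let $\nu_k$ be measures on $E_k$, and let $V_k=U^{\nu_k}+C_k\le0$ on $E_k$. If the $V_k$ are locally uniformly bounded above in $\CC\setminus E$, then they are so in $\CC$.
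\end{itemize}

For a nondegenerate continuum $E$, let $\mu_E$ be its equilibrium measure and $\GG_E=U^{\mu_E}-\log\operatorname{cap}E$ the Green function with pole at infinity.

\begin{lemma}\label{green}
Let convex domains $E_k$ tend to a set $E$ with nonempty interior and connected complement, and let $z_0\notin E$. A subsequence of $\GG_{E_k}/\GG_{E_k}(z_0)$ converges in $L^1_{\rm loc}(\CC)$ to a subharmonic $H\ge0$, which vanishes on $E$, is harmonic elsewhere, and has $H(z_0)=1$.
\end{lemma}
\begin{proof}
Harnack's inequality gives local bounds outside $E$. Now apply (F4), (F1), (F2) and (F3).
\end{proof}

We need a normal derivative also at points of the support. Let $V$ be subharmonic in $\CC$, with Riesz measure $\nu$ carried by a closed convex set, and let $\ze$ be a boundary point of this set with $V(\ze)>-\infty$. In a disk $D$ centered at $\ze$ write $V=U^{\nu|_D}+H$ with $H$ harmonic, and put
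\begin{equation}\label{N}
NV(\ze):=\int_DP_\ze\,d\nu+\frac{\partial H}{\partial\mathbf n}(\ze)\in(-\infty,\infty].
\end{equation}
This is independent of $D$. Outside $\supp\nu$ it is the usual normal derivative.

When $\ze=0$ and $\mathbf n=-i$, the set lies in $\HP$ and $P_0(t)=\Im t/|t|^2$. For $t\in\HP$, with $A$ denoting area,
\begin{equation}\label{reflect}
\int_{|z|\le R}\left|\log\frac{|\bar z-t|}{|z-t|}\right|dA(z)\le C_R\frac{\Im t}{1+|t|^2}\le C_RP_0(t).
\end{equation}
For $|t|>2R$ this follows from $|\bar z-t|^2-|z-t|^2=4\,\Im z\,\Im t$. For $|t|\le2R$, integrate the gradient of $\log|z-\cdot|$ along $[\bar t,t]$ and use the local integrability of $1/|z|$.

\begin{lemma}\label{compact}
Let convex domains $K_k$ tend to a sector $S$, and let $\ze_k\in\partial K_k$ tend to a flat point $\ze$. Suppose that $V_k=U^{\nu_k}+C_k$, with $\nu_k$ carried by $K_k$, and that
$$
V_k\le0\text{ on }K_k,\qquad V_k(\ze_k)\ge-C,\qquad NV_k(\ze_k)\le\lambda .
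$$
Then the $V_k$ are locally uniformly bounded above in $\CC$, and $\nabla V_k(z)=O(1)$ for $z\notin S$. A subsequence converges in $L^1_{\rm loc}(\CC)$ to a subharmonic $V$ with $V(\ze)\ge\liminf V_k(\ze_k)$ and $NV(\ze)\le\lambda$.
\end{lemma}
\begin{proof}
After a convergent sequence of rigid motions, $\ze_k=\ze=0$ and all the normals are $-i$. Choose $R$ so that $S$ contains the upper half of the disk $|z|\le R$. Since $\int P_0\,d\nu_k\le\lambda$, \eqref{reflect} bounds $V_k^+$ in $L^1$ on compact subsets of the open lower half-disk. Hence the $V_k$ are locally bounded above there.

The outer normals of $K_k$ at boundary points in $|z|\le R/8$ tend uniformly to $-i$. Outward monotonicity, applied over the distance $R/2$, therefore bounds $V_k$ above on $|z|\le R/8$. As $V_k(0)\ge-C$, the $V_k$ are bounded in $L^1$ on this disk. Thus $V_k$ and $\nabla V_k$ are bounded at $-iR/16$.

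On a disk disjoint from $K_k$, the function $\int(z-t)^{-1}d\nu_k(t)$ takes its values in a half-plane whose boundary passes through $0$. By Schwarz's lemma, its modulus on the concentric disk of half the radius is at most three times its modulus at the center. Using chains of disks, we get local bounds for $\nabla V_k$ and $V_k$ throughout $\CC\setminus S$. Now (F4), (F1) and (F2) give all the assertions except the last.

Finally, choose $D$ in \eqref{N} so that the Riesz measure $\nu$ of $V$ has no mass on $\partial D$. Then $\nu_k|_D\to\nu|_D$ weakly, and the harmonic parts converge. Since $P_0$ is nonnegative and lower semicontinuous on $\HP$, we obtain $NV(0)\le\lambda$.
\end{proof}

\section{Construction of asymptotically extremal polynomials}

\begin{proposition}\label{upper}
Let $\lambda>\tau$ and $j\ge1$. There are $p_n\in\PK$ such that, for each $0<q\le\infty$, we have $\|p_n^{(j)}\|_q\le(\lambda^j+o(1))n^j\|p_n\|_q$. The error term is uniform for $q\ge1$.
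\end{proposition}
\begin{proof}
Take an admissible pair $(\mu,\ze)$ with $|\nabla U^\mu(\ze)|<\lambda$. Choose a short open arc $I\subset\Gamma$ containing $\ze$, whose closure misses $\supp\mu$ and on whose closure $|\nabla U^\mu|<\lambda$. Put $E:=\Gamma\setminus I$, $m:=\GG_E(\ze)/2>0$, and
$$
\Gamma_1:=\{z\in\Gamma:\GG_E(z)\ge m\},\qquad\Gamma_2:=\{z\in\Gamma:\GG_E(z)\le m\}.
$$
Then $\Gamma_1$ is a compact subset of $I$. For small $\ve>0$ the measure $\mu':=(1-\ve)\mu+\ve\mu_E$ satisfies
$$
|\nabla U^{\mu'}|<\lambda\text{ on }\Gamma_1,\qquad U^{\mu'}\le U^{\mu'}(\ze)-\ve m\text{ on }\Gamma_2 .
$$
Choose monic $p_n$ with zeroes in $\supp\mu'$, whose normalized zero counting measures tend to $\mu'$. Uniformly near $\Gamma_1$,
$$
\frac1n\log|p_n|\to U^{\mu'},\qquad\frac{p_n^{(j)}(z)}{n^jp_n(z)}\to\left(\int\frac{d\mu'(t)}{z-t}\right)^j.
$$
So $|p_n^{(j)}|\le(\lambda n)^j|p_n|$ on $\Gamma_1$ for large $n$. Apply (F2) on a small closed neighbourhood of $\Gamma_2$, and then Cauchy's estimate. It follows that $\max_{\Gamma_2}|p_n^{(j)}|$ is exponentially smaller than the minimum of $|p_n|$ on a fixed short arc around $\ze$. This proves the assertion.
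\end{proof}

\section{A blow-up argument away from the corners}\label{s:flat}

Let $K'$ be a similar copy of $K$, magnified by the factor $\rho$. A \emph{scaled potential} on $K'$ is a function $U^\nu+C$, where $\nu$ is a finite measure on $K'$ of mass at least $\rho$. By scaling, the definition of $\tau$ gives the following.
\begin{itemize}
\item[$(*)$] If a scaled potential attains its maximum over $K'$ at a point of $\partial K'\setminus\supp\nu$, then its gradient there has length at least $\tau$.
\end{itemize}

\begin{definition}
A sector $S$ and a subharmonic function $V$ on $\CC$ form a \emph{model} if there are similar copies $K_k\to S$ of $K$ and scaled potentials $V_k$ on $K_k$, such that $V_k\le0$ on $K_k$ and $V_k\to V$ in $L^1_{\rm loc}(\CC)$.
\end{definition}

In a model, $V\le0$ on $S$ and $V$ is harmonic outside $S$. Rigid motions and the dilations $(S,V)\mapsto(S/r,V(r\,\cdot)/r)$ preserve models. So do limits, by a diagonal argument.

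\begin{proposition}\label{contact}
If $(S,V)$ is a model and $V(\ze)=0$ at a flat point $\ze$, then $NV(\ze)\ge\tau$.
\end{proposition}
\begin{proof}
Assume that $\ze=0$, $S\subset\HP$ and $\lambda:=NV(0)<\infty$. In order to use $(*)$, we have to open a gap in the support.

\emph{Step 1.} Put $V^r(z):=V(rz)/r$. By \eqref{N}, \eqref{reflect}, the identity $P_0(t/r)=rP_0(t)$ and dominated convergence,
$$
V^r(\bar z)-V^r(z)\to2\lambda\,\Im z\quad\text{in }L^1_{\rm loc}\qquad(r\to0).
$$
On each bounded part of $\HP$ we eventually have $V^r\le0$. Hence $(V^r)^+$ is bounded in $L^1_{\rm loc}$. Also $V^r(0)=0$. Passing to a limit by (F1) and (F2), we may assume that $S=\HP$, that $V(0)=0$, and that $V+\lambda\,\Im z$ is invariant under conjugation. The Riesz measure $\nu$ of $V$ is then carried by $\RR$.

\emph{Step 2.} Let $K_k,V_k$ define this model. Apply Lemma~\ref{green} to $K_k$ with $z_0=-i$. The limit is a positive harmonic function in the lower half-plane with zero boundary values, so it equals $\frac12(|\Im z|-\Im z)$. Adding multiples of these Green functions to $V_k$, we see that $V+\ve(|\Im z|-\Im z)$ also gives a model, with $\lambda+\ve$ in place of $\lambda$. As $\ve>0$ is arbitrary, we may assume that $\supp\nu=\RR$. After a dilation we may also assume that $\nu(\{\pm1\})=0$.

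\emph{Step 3.} Let $\nu^0:=\nu|_{(-1,1)}$, and let $\nu^1$ be the measure on $\{-1,1\}$ with the same mass and barycenter. Consider the subharmonic function
$$
\widetilde V:=(V-U^{\nu^0})+U^{\nu^1}.
$$
It is harmonic in $|z|<1$, and $\widetilde V(0)=-\int\log|t|\,d\nu^0>0$, while $\widetilde V(\pm1)=-\infty$. For real $|x|>1$ the function $\log|x-t|$ is concave in $t\in[-1,1]$, so $\widetilde V(x)\le V(x)\le0$.

Make the same change in $V_k$. That is, replace the part of its measure in $|z|<1$ by two atoms in $K_k$ of the same total mass, which converge to $\nu^1$. We get scaled potentials $\widetilde V_k\to\widetilde V$, the convergence being locally uniform in $|z|<1$. Since the mass is unchanged, $\widetilde V_k(z)\le C/|z|$ for $z\in K_k$, $|z|\ge3$.

Let $z_k\in\partial K_k$ maximize $\widetilde V_k$ over $K_k$. Then $\liminf\widetilde V_k(z_k)\ge\widetilde V(0)>0$. So the $z_k$ are bounded, and a subsequence tends to some $x\in\RR$ with $\widetilde V(x)>0$. Necessarily $|x|<1$. Now $(*)$ applies at $z_k$, and gives $|\nabla\widetilde V(x)|\ge\tau$.

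The point $x$ maximizes $\widetilde V$ over $\HP\cap\{|z|<1\}$. Thus the tangential derivative at $x$ vanishes, and the outer normal derivative is nonnegative. The latter equals $\lambda$, because $\widetilde V+\lambda\,\Im z$ is still invariant under conjugation. Hence $\lambda\ge\tau$.
\end{proof}

\begin{lemma}\label{alternative}
For each $\lambda<\tau$ there are a finite set $Z$ of corners of $K$ and an $\eta>0$ with the following property. Put $\varrho(z):=\min(1,\dist(z,Z))$, with $\varrho=1$ if $Z=\emptyset$. For all $n$, all $p\in\PK$ and all $z\in\Gamma$,
$$
\text{either}\quad|p'(z)|\ge\lambda n|p(z)|\quad\text{or}\quad|p(z)|\le e^{-\eta n\varrho(z)}\|p\|_\infty .
$$
\end{lemma}
\begin{proof}
Let $Z_k$ be the finite set of corners where the tangent direction jumps by at least $1/k$, and let $\varrho_k$ be the corresponding function. Choose $0<\ve_k<\min(1,L/2)$ so that the tangent direction varies by at most $2/k$ on every arc of length at most $2\ve_k$ which misses $Z_k$.

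Suppose that for each $k$ the assertion fails with $Z_k$ and $\eta=\ve_k/k^2$, for a polynomial $p_k$ of degree $n_k$ at a point $z_k$. Then $z_k\notin Z_k$. Put $r_k:=\ve_k\varrho_k(z_k)/k$, and choose $|b_k|=r_k$ so that $K_k:=(K-z_k)/b_k\subset\HP$.

The arc of length $2kr_k$ centered at $z_k$ misses $Z_k$, so every subsequential limit of $K_k$ contains $\RR$. It also contains a sector, since $r_k\to0$ and $K$ contains the convex hull of $z_k$ and a fixed disk. Therefore $K_k\to\HP$. The scaled potentials
$$
V_k(z):=\frac1{n_kr_k}\log\frac{|p_k(z_k+b_kz)|}{\|p_k\|_\infty}
$$
satisfy $V_k\le0$ on $K_k$, $V_k(0)\ge-1/k$ and $NV_k(0)\le\lambda$. Lemma~\ref{compact} produces a model with $V(0)=0$ and $NV(0)\le\lambda$, contrary to Proposition~\ref{contact}.
\end{proof}

\section{Calculation in a sector}\label{s:sector}

In this section $S$ is a sector with vertex $0$ and opening $\alpha<\pi$. Write $\ip gz:=\Re(\bar gz)$. Let $\UU$ be the class of functions
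\begin{equation}\label{class}
u(z)=C+\int_S\log\frac{|z-t|}{1+|t|}\,d\nu(t),\qquad\text{where }\int_S\frac{d\nu(t)}{1+|t|}<\infty .
\end{equation}
The kernel is at most $\log\left(1+\frac{|z|}{1+|t|}\right)$, so $u(z)\le o(|z|)$ at infinity. We consider the following property of a vector $g$.
\begin{itemize}
\item[(H)] If $u\in\UU$, $W>0$, and $V=u-W\ip g\cdot$ attains its maximum over $\partial S$ at a point $\ze\ne0$, then $NV(\ze)\ge\tau W$.
\end{itemize}

\begin{proposition}\label{sector}
Let $g\in S$ satisfy {\rm(H)}, and let $\ip gz>0$ on $S\setminus\{0\}$. If $f(z)=Q(z)e^{-\bar gz}$, where $Q$ is a polynomial with all its zeroes in $S$, then
\begin{equation}\label{sectorineq}
\|f'\|_{L^q(\partial S)}\ge\tau\|f\|_{L^q(\partial S)}\qquad(1\le q<\infty).
\end{equation}
\end{proposition}

We choose coordinates so that $S=\{0\le\arg z\le\alpha\}$, and put
$$
\omega:=e^{i\alpha},\qquad s:=\sin(\alpha/2),\qquad\kappa:=\cot(\alpha/2).
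$$
The estimate need not hold on each side of $S$ separately. We shall show that a loss on one side is made up on the other. The next two lemmas provide a dual and a primal solution of the linear problem which measures this loss.

Let $0<T<1$ satisfy
\begin{equation}\label{Tcond}
(1+\cos\alpha)T\ge\cos\alpha,
\end{equation}
and put
$$
G:=\artanh T,\qquad\gamma:=\frac{\kappa T}{2G}\le\frac\kappa2,\qquad B:=2+\frac{4s^2}{\sinh^2G}.
$$
Let $J:=\{x>0:x+1/x\le B\}$, and let $R(z):=\sqrt{z^2-Bz+1}$ be the branch on $\CC\setminus J$ with $R(z)\sim z$ at infinity. Then $R(0)=-1$, and for $0<\theta<\pi$
\begin{equation}\label{Rcircle}
R(e^{i\theta})=ie^{i\theta/2}D_\theta,\qquad D_\theta:=\sqrt{B-2\cos\theta},\qquad D_\alpha=2s/T .
\end{equation}

\begin{lemma}\label{dual}
There is a measure $\sigma\ge0$ on $J$, of mass $\gamma$, such that
$$
h(t):=P_\omega(t)+\int\log\frac{|x-t|}{|\omega-t|}\,d\sigma(x)
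$$
vanishes on $J\cup\{0,\infty\}$ and is nonnegative on $S$.
\end{lemma}
\begin{proof}
Let $\GG(z,t)$ be the Green function of $\overline\CC\setminus J$, and let $\varpi_\theta$ be the harmonic measure at $e^{i\theta}$. For real $x$ put
$$
\rho_\theta(x):=\Re\frac{R(e^{i\theta})}{e^{i\theta}-x}=\frac{D_\theta\sin(\theta/2)\,(x+1)}{|x-e^{i\theta}|^2}.
$$
The classical formulas for the complement of an interval read
\begin{gather*}
d\varpi_\theta=\frac{\rho_\theta(x)\,dx}{\pi|R(x)|},\qquad
\partial_x\GG(e^{i\theta},x)=\frac{\rho_\theta(x)}{R(x)}\quad(x\in\RR\setminus J),\\
\GG(e^{i\theta},\infty)=\arsinh\frac{2\sin(\theta/2)}{\sqrt{B-2}},
\end{gather*}
and
\begin{equation}\label{bal}
\int\log|x-t|\,d\varpi_\theta(x)-\log|e^{i\theta}-t|=\GG(e^{i\theta},t)-\GG(e^{i\theta},\infty).
\end{equation}
Let $\mathcal D$ denote the operator $\gamma-\partial_\theta$, evaluated at $\theta=\alpha$. At this point $\GG(e^{i\theta},\infty)$ has value $G$ and derivative $\kappa T/2$, so $\mathcal D$ annihilates it.

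Define $\sigma:=\mathcal D\varpi_\theta$, for the moment a signed measure. Its total mass is $\gamma$, and \eqref{bal} gives $h(t)=\mathcal D\GG(e^{i\theta},t)$. The inversion $t\mapsto1/\bar t$ preserves $J$ and fixes $e^{i\theta}$, so it preserves $h$ and $\sigma$. Hence $h=0$ on $J\cup\{0,\infty\}$.

\emph{Positivity of $\sigma$.} Logarithmic differentiation gives
\begin{equation}\label{density}
\mathcal D\rho_\theta(x)=\frac\kappa2\,\rho_\alpha(x)\left(\frac TG-1-T^2+2y(x)\right),\qquad y(x):=\frac{4s^2x}{|x-\omega|^2}.
\end{equation}
On $J$ we have $y\ge4s^2/D_\alpha^2=T^2$. Also $T/G\ge1-T^2$. Thus $\sigma\ge0$.

\emph{The real side.} To the right of $J$ we have $h'=\mathcal D\rho_\theta/R$, and $y$ decreases. So $h'$ changes sign at most once, from plus to minus. As $h$ vanishes at both ends of this half-line, it is nonnegative there. By inversion, $h\ge0$ on $[0,\infty)$.

Put $m:=\int x\,d\sigma$. Computing $\lim_{x\to+\infty}xh(x)$ from the definition of $h$ and from \eqref{density}, we find
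$$
\sin\alpha-m+\gamma\cos\alpha=\frac{\sin\alpha}2\left(\frac1T+T-\frac1G\right).
$$
Since $\gamma\sin\alpha=(1+\cos\alpha)T/(2G)$, this yields
\begin{equation}\label{moment}
\gamma-m\cos\alpha=\frac{\sin\alpha}2\left(\frac{(1+\cos\alpha)T-\cos\alpha}G+\frac{(1-T)^2}T\cos\alpha\right).
\end{equation}

\emph{The other side.} For real $r\ne1$ we have $P_\omega(r\omega)=0$. Pairing $x$ with $1/x$ gives
\begin{equation}\label{ray}
4h(r\omega)=\int\log\left(1+\ell u+(1+\xi)^2u^2\right)d\sigma(x),
\end{equation}
where
$$
u:=\frac{4s^2r}{(1-r)^2},\qquad\xi:=\frac{x+x^{-1}-2}{4s^2}=\frac1{y(x)}-1,\qquad\ell:=2(1-\xi\cos\alpha).
$$
Let $r>0$, so that $u>0$. If $\cos\alpha\le0$, the integrand is nonnegative.

Suppose that $\cos\alpha>0$. From $0\le\xi\le T^{-2}-1$ and \eqref{Tcond} we get $\xi\cos^2\alpha\le1+2\cos\alpha$. Therefore
$$
(1+\xi)^2-\binom\ell2=\xi\left(2+3\cos\alpha-\xi(2\cos^2\alpha-1)\right)\ge0 .
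$$
As $\ell\le2$, Taylor's formula gives $(1+u)^\ell\le1+\ell u+\max\{0,\binom\ell2\}u^2$. Hence, by \eqref{moment} and \eqref{Tcond},
$$
4h(r\omega)\ge\log(1+u)\int\ell\,d\sigma=\log(1+u)\,\frac{\gamma-m\cos\alpha}{s^2}\ge0 .
$$

Finally, $h$ is harmonic inside $S$ and continuous on $S\setminus\{\omega\}$. It tends to $+\infty$ at $\omega$ and to $0$ at infinity. The minimum principle completes the proof.
\end{proof}

Now let $g=a+ib$ be as in Proposition~\ref{sector}. Reflecting in the bisector if necessary, we assume that
$$
\Delta:=\ip g\omega-\ip g1=2s^2(\kappa b-a)\ge0 .
$$
Then $a,b>0$. The outer normal derivative of $-\ip g\cdot$ is $b$ on the real side and $b-\kappa\Delta$ on the other. The function $a\log|z|-\ip gz$ attains its maximum over $\partial S$ at $1$, so (H) gives
\begin{equation}\label{btau}
b\ge\tau .
\end{equation}
If $\Delta=0$, then $P_\ze\ge0$ gives $|f'|\ge b|f|$ on both sides, and \eqref{sectorineq} follows. So assume that $\Delta>0$, and take $T:=a/(\kappa b)\in(0,1)$. Condition \eqref{Tcond} becomes $a\sin\alpha\ge b\cos\alpha$, which holds because $g\in S$.

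\begin{lemma}\label{primal}
There is a function $Y=u-\ip g\cdot$, where $u\in\UU$ has its measure on $J\cup\{0\}$, such that
$$
Y(r)\le0,\quad Y(r\omega)\le Y(\omega)\quad(r>0),\qquad Y|_J=0,\qquad NY(\omega)=b,
$$
and $\delta_1:=Y(\omega)\ge\Delta$.
\end{lemma}
\begin{proof}
The Marchenko--Pastur type measure consisting of the mass $a$ at $0$ and the density $a|R(x)|/(\pi x)$ on $J$ has Cauchy transform $a-aR(z)/z$. Hence
$$
Y(z):=-b\,\Im z-a\,\Re\int_1^z\frac{R(t)}t\,dt
$$
has the required form. It vanishes on $J$. On the positive axis it increases to the left of $J$ and decreases to the right.

By \eqref{Rcircle} and the choice of $T$ we have $asD_\alpha=b\sin\alpha$, and
\begin{align*}
NY(\omega)&=-b\cos\alpha+aD_\alpha\cos(\alpha/2)=b,\\
Y(\omega)&=-b\sin\alpha+a\int_0^{2s}\sqrt{B-2+v^2}\,dv=\frac{2s^2aG}{\sinh^2G}.
\end{align*}
Since $G\ge T$, the last quantity is at least $2s^2a(1-T^2)/T\ge2s^2a(1-T)/T=\Delta$.

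It remains to locate the maximum on the ray through $\omega$. For real $v$ let $\phi(v):=vR(\omega/v)$, with $\phi(0):=\omega$, and put $\lambda:=sD_\alpha$. Then
$$
\frac d{dr}Y(r\omega)=-a\left(\lambda+\Re\phi(1/r)\right),\qquad\phi(v)^2=v^2-B\omega v+\omega^2 .
$$
The function $\Re\phi$ is continuous and tends to $\mp\infty$ as $v\to\pm\infty$, so it takes both values $\pm\lambda$. Wherever it does,
$$
4\lambda^2\Re(\phi^2)+\left(\Im(\phi^2)\right)^2=4\lambda^4 .
$$
This is a quadratic equation for $v$, so each of the two values is taken exactly once. As $\Re\phi(1)=-\lambda$, the function $Y(r\omega)$ increases for $r<1$ and decreases for $r>1$.
\end{proof}

\begin{lemma}\label{price}
There is a number $c$ with $0\le c\le\kappa/2$ and $c\Delta\le b-\tau$, having the following property. Suppose that $V=u-W\ip g\cdot$, with $u\in\UU$ and $W>0$, satisfies
$$
V(r\omega)\le V(\omega)=0,\qquad V(r)\le\delta\qquad(r>0)
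$$
for some $\delta\ge0$. Then $NV(\omega)\ge\tau W-c\delta$.
\end{lemma}
\begin{proof}
Put $c:=\min\{\gamma,(b-\tau)/\delta_1\}$. The bounds on $c$ follow from \eqref{btau}, $\gamma\le\kappa/2$ and $\delta_1\ge\Delta$.

The function $V+(\delta/\delta_1)Y$ attains its maximum over $\partial S$ at $\omega$. By (H),
$$
NV(\omega)+b\delta/\delta_1\ge\tau(W+\delta/\delta_1).
$$
This is the assertion when $c=(b-\tau)/\delta_1$.

Otherwise $c=\gamma$ and $b-\gamma\delta_1\ge\tau$. Consider the linear functional
\begin{equation}\label{Lambda}
\Lambda V:=NV(\omega)+\int\left(V(x)-V(\omega)\right)d\sigma(x).
\end{equation}
For $u$ as in \eqref{class}, finite at $\omega$, Fubini's theorem and Lemma~\ref{dual} give $\Lambda u=\int h\,d\nu\ge0$. Equality holds for the measure of $Y$. Therefore $\Lambda(-\ip g\cdot)=\Lambda Y=b-\gamma\delta_1$, and
$$
NV(\omega)+\gamma\delta\ge\Lambda V\ge(b-\gamma\delta_1)W\ge\tau W .
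$$
This is the assertion in the second case.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sector}]
Let $t_1,t_2,\dots$ be the zeroes of $Q$, with multiplicity. For $k=0,1$ put
\begin{gather*}
F_k(r):=|f(r\omega^k)|^q,\qquad N_k(r):=(N\log|f|)(r\omega^k),\\
W_k:=\int_0^\infty F_k\,dr,\qquad I_k:=\int_0^\infty F_kN_k\,dr .
\end{gather*}
Since $N_k\le|f'/f|$, by H\"older's inequality it suffices to prove
\begin{equation}\label{goal}
I_0+I_1\ge\tau(W_0+W_1).
\end{equation}
The two sides will be linked by the convergent integral
$$
\delta:=\frac1q\int_0^\infty\left(F_0(r)-F_1(r)\right)\frac{dr}r .
$$

\emph{Averaging over dilations.} Define
$$
V(z):=\int_0^\infty F_1(r)\log\left|\frac{f(rz)}{f(r\omega)}\right|\frac{dr}r+\frac{|f(0)|^q}q\log|z| .
$$
Then $V=u-W_1\ip g\cdot$ with $u\in\UU$. The measure of $u$ consists of the mass $|f(0)|^q/q$ at $0$ and the images of $F_1(r)\,dr/r$ under the maps $r\mapsto t_j/r$. The required integrability follows from the exponential decay of $F_1$, together with $F_1(r)=O(r)$ if some $t_j=0$. Clearly $V(\omega)=0$. From $P_\omega(t/r)=rP_{r\omega}(t)$ and $P_\omega(0)=0$ we get $NV(\omega)=I_1$.

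For $x>0$, Frullani's formula says that
$$
\int_0^\infty\left(F_k(rx)-F_k(r)\right)\frac{dr}r=-|f(0)|^q\log x .
$$
Together with the inequality $F\log(\widetilde F/F)\le\widetilde F-F$, it gives
$$
V(x\omega)\le0,\qquad V(x)\le\delta\qquad(x>0).
$$
If $\delta\le0$, then (H) gives $I_1\ge\tau W_1$, while $I_0\ge bW_0\ge\tau W_0$. Thus \eqref{goal} holds. If $\delta>0$, Lemma~\ref{price} gives
\begin{equation}\label{loss}
I_1\ge\tau W_1-c\delta .
\end{equation}

\emph{The gain on the real side.} For $t\in S$ we have $\Re t\ge\cot\alpha\,\Im t$, whence
$$
|r-t|^2-|r\omega-t|^2=2r\left(\sin\alpha\,\Im t-(1-\cos\alpha)\Re t\right)\le\frac{2r}\kappa\,\Im t .
$$
Let $f(r)\ne0$ and $x_j:=|r\omega-t_j|/|r-t_j|$. Since $q\ge1$,
$$
(1-x_j^q)_+\le q(1-x_j)_+\le q(1-x_j^2)_+\le\frac{2qr}\kappa\,\frac{\Im t_j}{|r-t_j|^2}.
$$
Now $F_1/F_0=e^{-q\Delta r}\prod x_j^q$ and $N_0(r)=b+\sum\Im t_j/|r-t_j|^2$. For nonnegative numbers, $1-\prod a_j\le\sum(1-a_j)_+$. Hence
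$$
1-\frac{F_1(r)}{F_0(r)}\le q\Delta r+\frac{2qr}\kappa\left(N_0(r)-b\right).
$$
Multiplying by $F_0/(qr)$ and integrating, we obtain $\delta\le\Delta W_0+\frac2\kappa(I_0-bW_0)$. Since $I_0-bW_0\ge0$, the two bounds on $c$ give
$$
I_0\ge(b-c\Delta)W_0+c\delta\ge\tau W_0+c\delta .
$$
Adding this to \eqref{loss} proves \eqref{goal}.
\end{proof}

\section{From the sector to a corner of the domain}

Suppose that $0$ is a corner of $K$, and let $S=\lim kK$ be the tangent sector. Let $\mathbf e\in S$ be the unit vector along its bisector.

Call $g$ \emph{attainable} if $\bar g=\int t^{-1}d\mu(t)$ for a finite measure $\mu$ on $K$ such that
\begin{equation}\label{peak}
\mu(K)\ge1,\qquad0\notin\supp\mu,\qquad U^\mu(z)-U^\mu(0)\le-c|z|\quad(z\in K)
\end{equation}
for some $c>0$. Then $g\in S$. Also $\nabla U^\mu(0)=-g$, so $\ip gz\ge c|z|$ on $S$.

\begin{lemma}\label{exists}
There is an attainable vector.
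\end{lemma}
\begin{proof}
Rotate so that $\mathbf e=1$. Put $E_k:=kK\cap\{\Re z\ge1\}$ and $I:=S\cap\{\Re z=1\}$. By Lemma~\ref{green} and (F2), for some $k$ the segment $I$ lies in
$$
\Omega:=\{z:\GG_{E_k}(z)<\GG_{E_k}(0)\}.
$$
The level curves of the Green function of a convex domain are convex analytic curves, on which the gradient does not vanish (see \cite[Chapter~2]{Pom}). Thus $\Omega$ is open and convex, and $0\in\partial\Omega$. It contains $E_k$ and the segments $(0,z]$, $z\in I$, so it contains $kK\setminus\{0\}$. Also $\ip{\nabla\GG_{E_k}(0)}z<0$ on $I$. By compactness, $\GG_{E_k}(z)\le\GG_{E_k}(0)-c|z|$ on $kK$ for some $c>0$. The equilibrium measure of $E_k/k$ therefore satisfies \eqref{peak}.
\end{proof}

\begin{lemma}\label{transplant}
Every attainable vector has property {\rm(H)}.
\end{lemma}
\begin{proof}
Let $V$ and $\ze$ be as in (H), with $u$ given by \eqref{class}. We may assume that $W=1$ and $V(\ze)=0$. As $V\to-\infty$ at infinity in $S$, the maximum principle gives $V\le0$ on $S$.

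Let $R_k\to\infty$ and $\ve_k\to0$ so slowly that $\ve_k\mathbf e+t\in kK$ for all $t\in S$ with $|t|\le R_k$. With $\mu$ from \eqref{peak}, the functions
$$
V_k(z):=k\left(U^\mu(z/k)-U^\mu(0)\right)+C+\int_{|t|\le R_k}\log\frac{|z-\ve_k\mathbf e-t|}{1+|t|}\,d\nu(t)
$$
are scaled potentials on $kK$, and they converge to $V$ in $L^1_{\rm loc}$. On $kK$ they are at most $-c|z|+o(|z|)$ as $z\to\infty$, uniformly in $k$. Together with (F2), this gives $\limsup\max_{kK}V_k\le0$. Subtracting constants which tend to zero, we see that $(S,V)$ is a model. Now apply Proposition~\ref{contact}.
\end{proof}

\section{Completion of the proofs of Theorems \ref{main} and \ref{smooth}}

\begin{proof}[Proof of Theorem~\ref{main}]
The normalized zero counting measure of $p\in\PK$ and a maximum point of $|p|$ on $\Gamma$ form an admissible pair. Thus $M_{n,\infty}(K)\ge\tau n$. In view of Proposition~\ref{upper}, only the lower estimate for finite $q$ remains.

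With $m:=\lfloor q\rfloor$, H\"older's inequality applied to $(p^m)'=mp^{m-1}p'$ gives
$$
\frac{M_{n,q}(K)}n\ge\frac{M_{mn,q/m}(K)}{mn}.
$$
So it suffices to consider exponents in $[1,2]$.

Suppose that the assertion fails. Then there are $0<\lambda_0<\lambda_1<\lambda_2<\tau$ and, along a sequence $n\to\infty$, exponents $q_n\in[1,2]$ tending to some $q$ and polynomials $p_n\in\PK$, such that
$$
\|p_n\|_\infty=1,\qquad\|p_n'\|_{q_n}\le\lambda_0n\|p_n\|_{q_n}.
$$
We pass to subsequences freely. The positive constants below do not depend on $n$.

\emph{Step 1: concentration at a corner.} The maximum of $|p_n|^{q_n}$ on $\Gamma$ is at most its mean plus its variation. Hence $1\le(1/L+2\lambda_0n)\|p_n\|_{q_n}^{q_n}$. It follows that
$$
\Phi_n:=|p_n'/n|^{q_n}-|\lambda_1p_n|^{q_n}\qquad\text{satisfies}\qquad n\int_\Gamma\Phi_n\,|dz|\le-c_0 .
$$
Lemma~\ref{alternative}, applied with $\lambda_2$, gives
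\begin{equation}\label{below}
\Phi_n\ge c_1\left(|p_n'/n|^{q_n}+|p_n|^{q_n}\right)-C_1e^{-\eta n\varrho}\qquad\text{on }\Gamma .
\end{equation}
Around the points $v\in Z$ take disjoint arcs $\Gamma_v$, so short that on them $\varrho(z)=|z-v|$ is at least half the arc length from $v$ to $z$. By \eqref{below}, the rest of $\Gamma$ contributes at least $-o(1)$ to $n\int\Phi_n$. Hence $Z\ne\emptyset$, and $n\int_{\Gamma_v}\Phi_n\le-c_2$ for some $v\in Z$.

Take $v=0$, let $S$ be the tangent sector, and put $f_n(z):=p_n(z/n)$. Then $|f_n|\le1$ on $nK$, and
\begin{equation}\label{negative}
\int_{n\Gamma_v}\left(|f_n'|^{q_n}-|\lambda_1f_n|^{q_n}\right)|dz|\le-c_2 .
\end{equation}
The integrand is at least $-C_1e^{-\eta|z|}$. So, for a sufficiently large fixed $A$, it is at most $-c_3$ at some point $\ze_n$ with $1/A\le|\ze_n|\le A$. At this point $|f_n|$ is bounded below and $|f_n'/f_n|\le\lambda_1$. Thus Lemma~\ref{compact} applies to $\log|f_n|$.

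By Montel's theorem, $f_n\to f\not\equiv0$ locally uniformly in $\CC$, and $|f|\le1$ on $S$. Parametrize $n\Gamma_v$ by arc length from $0$. Then \eqref{below}, \eqref{negative} and Fatou's lemma give
\begin{equation}\label{contra}
f,f'\in L^q(\partial S),\qquad\|f'\|_{L^q(\partial S)}<\lambda_1\|f\|_{L^q(\partial S)} .
\end{equation}

\emph{Step 2: the form of $f$.} By Lemma~\ref{compact}, $f_n'/f_n$ is bounded at $-\mathbf e$. For $t\in S$ we have $\Re\frac{\mathbf e}{\mathbf e+t}\ge\frac{\cos(\alpha/2)}{1+|t|}$. Hence the zeroes $t_{n,j}$ of $f_n$ satisfy $\sum_j(1+|t_{n,j}|)^{-1}\le C$. The same then holds for the zeroes $t_j\in S$ of $f$.

For $R>1$ different from all $|t_j|$, write
$$
f_n=Q_{n,R}\,\varphi_{n,R},\qquad\varphi_{n,R}(z):=\prod_{|t_{n,j}|>R}\left(1-\frac z{t_{n,j}}\right),\qquad\overline{g_{n,R}}:=\sum_{|t_{n,j}|>R}\frac1{t_{n,j}} .
$$
By Hurwitz's theorem the polynomials $Q_{n,R}$ eventually have a fixed degree, and they converge to a polynomial $Q_R\not\equiv0$ of that degree. Also $\varphi_{n,R}\to\varphi_R$ and $g_{n,R}\to g_R\in S$.

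For $|z|\le R/2$ we have $\log\varphi_R(z)=-\overline{g_R}z+O(|z|^2/R)$. Moreover, $\overline{g_R}-\overline{g_{R'}}=\sum_{R<|t_j|<R'}1/t_j$ for $R'>R$. Therefore $g_R\to g\in S$ as $R\to\infty$, and
$$
\varphi_R(z)=e^{-\bar gz}\prod_{|t_j|>R}\left(1-\frac z{t_j}\right).
$$
The $Q_R$ are thus the partial products of $fe^{\bar gz}$, which is an entire function of genus zero. In particular $|Q_R(z)|+|Q_R'(z)|\le e^{o(|z|)}$ at infinity, uniformly in $R$.

A nonzero entire function of exponential type zero cannot decay exponentially along a ray. As $|f|\le1$ on $S$, it follows that $\ip gz\ge0$ on $S$.

\emph{Step 3: approximation by attainable vectors.} Take $\mu_0$, $g_0$ and the constant $c$ in \eqref{peak} from Lemma~\ref{exists}. Fix $\ve>0$ and put $\theta:=c\ve/4$. For large $R$ we have $\sum_{|t_j|>R}|t_j|^{-1}\le\theta$, so $|\varphi_R(z)|\le e^{\theta|z|}$ on $S$. We claim that, for such $R$ and all large $n$,
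$$
|\varphi_{n,R}(z)|\le e^{2\theta|z|}\qquad(z\in nK).
$$
Outside a large fixed disk this holds because $|f_n|\le1$ and $|Q_{n,R}|$ is bounded below. On that disk it holds because $\varphi_{n,R}(0)=\varphi_R(0)$, so that eventually $|\varphi_{n,R}(z)-\varphi_R(z)|\le\theta|z|$.

Add to $\ve\mu_0$ the mass $1/n$ at each point $t_{n,j}/n$ with $|t_{n,j}|>R$. By the claim, the resulting measure $\mu$ satisfies $U^\mu(z)-U^\mu(0)\le-c\ve|z|/2$ on $K$. Its mass is at least $1$ for large $n$, since only boundedly many zeroes were omitted. So $g_{n,R}+\ve g_0$ is attainable, and $g+\ve g_0$ is a limit of attainable vectors.

\emph{Step 4: the contradiction.} By Lemma~\ref{transplant} and Proposition~\ref{sector}, inequality \eqref{sectorineq} holds for $Q_R(z)e^{-\overline{g'}z}$ whenever $g'$ is attainable. Let first $g'\to g+\ve g_0$ and then $R\to\infty$. Dominated convergence applies because $\ip{g+\ve g_0}z\ge c\ve|z|$ on $S$. We obtain \eqref{sectorineq} for $f(z)e^{-\ve\overline{g_0}z}$. Finally let $\ve\to0$, using $f,f'\in L^q(\partial S)$. This gives \eqref{sectorineq} for $f$, contrary to \eqref{contra}.
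\end{proof}

\begin{proof}[Proof of Corollary~\ref{higher}]
By the Gauss--Lucas theorem the derivatives of $p$ also have their zeroes in $K$. The lower estimate follows by applying Theorem~\ref{main} $j$ times. The upper estimate is Proposition~\ref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
Here $Z=\emptyset$ in Lemma~\ref{alternative}. For every $\lambda\in(0,\tau)$ and $p\in\PK$ we therefore have
$$
\|p'\|_q^q\ge(\lambda n)^q\left(\|p\|_q^q-Le^{-q\eta n}\|p\|_\infty^q\right).
$$
The Nikolskii type estimate $\|p\|_\infty^q\le2(q+1)d^{-1}n^2\|p\|_q^q$ holds for all $q>0$ by \cite[Lemma~1]{GR1}. Together with Proposition~\ref{upper}, this proves \eqref{limit}.

Let $(\mu,\ze)$ be any pair allowed in \eqref{LP}. Apply Lemma~\ref{compact} and Proposition~\ref{contact} to $k(U^\mu(\ze+z/k)-U^\mu(\ze))$ on $k(K-\ze)$. This gives $\int P_\ze\,d\mu\ge\tau$.

Conversely, take admissible pairs with $|\nabla U^{\mu_k}(\ze_k)|\to\tau$, $\mu_k\to\mu$ and $\ze_k\to\ze$. By (F2) and (F3), $U^\mu\le U^\mu(\ze)$ on $K$. The normal is continuous, so $P_\ze(t)$ is lower semicontinuous on $\Gamma\times K$. Hence $\int P_\ze\,d\mu\le\tau$.
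\end{proof}

\section{Calculation for the half-disk}

We prove Theorem~\ref{half}. Put $\tau_*:=(1-T_*^2)/2$. We use Lemma~\ref{dual} with $\alpha=\pi/2$, where \eqref{Tcond} holds for every $T\in(0,1)$. For $-1<\ze<1$, the map
$$
M_\ze(z):=i\,\frac{1+\ze}{1-\ze}\cdot\frac{1-z}{1+z}
$$
sends $K$ onto $S\cup\{\infty\}$, the semicircle onto the real side, and $\ze$ to $\omega=i$.

\medskip
\emph{The upper estimate.} Let $T=T_*$, and let $E:=\{e^{i\varphi}:\sin\varphi\ge T^2\}=M_0^{-1}(J)$. Consider
$$
F(z):=\frac1{2z}\left(1+\frac{(z+i)\sqrt{z^2-2iT^2z-1}}{z^2-1}\right),
$$
where the root is cut along $E$ and is asymptotic to $z$. Then $F(z)\sim1/z$ at infinity, and $F$ is regular at $0$ with $F(0)=i\tau_*$. Its residues at $\pm1$ are $T/2$. On the unit circle,
$$
(2zF(z)-1)^2=\frac{(1+\sin\varphi)(\sin\varphi-T^2)}{\sin^2\varphi}\qquad(z=e^{i\varphi}),
$$
and $2zF-1\ge0$ on the outer side of $E$. Hence $F$ is the Cauchy transform of a probability measure $\mu$ on $E\cup\{\pm1\}$.

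The last formula also shows that $U^\mu$ is constant on $E$ and monotone on the two remaining arcs of the semicircle. On these arcs it decreases to $-\infty$ at $\pm1$. For $-1<x<1$, with the principal root,
$$
2x\frac d{dx}U^\mu(x)=1-\frac{\Re\left((1-ix)\sqrt{1-x^2+2iT^2x}\right)}{1-x^2}\le0 .
$$
So the maximum on the diameter is attained at $0$.

In terms of the Green function $\GG_E(z,t)$ of $\overline\CC\setminus E$,
$$
U^\mu-U^\mu|_E=\GG_E(\cdot,\infty)-\frac T2\left(\GG_E(\cdot,1)+\GG_E(\cdot,-1)\right).
$$
The arc $E$ has capacity $\sqrt{(1-T^2)/2}$, and the map $M_0$ shows that $\GG_E(0,\pm1)=G$. The value at $0$ is therefore $\frac12\log\frac2{1-T^2}-TG$, which vanishes by the definition of $T_*$. Thus $(\mu,0)$ is admissible, and $\tau\le\tau_*$.

\medskip
\emph{The lower estimate.} Let $(\mu,\ze)$ be admissible. If $|\ze|=1$, then $\Re\frac\ze{\ze-t}\ge\frac12$ on $\supp\mu$, so $|\nabla U^\mu(\ze)|\ge\frac12$.

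Let $-1<\ze<1$, and put $v:=\ze^2$. Take any $T\in(0,1)$ and apply the functional \eqref{Lambda} to $U^\mu\circ M_\ze^{-1}$. Since $|M_\ze'(\ze)|=2/(1-v)$ and $U^\mu$ is maximal at $\ze$,
$$
\frac{1-v}2|\nabla U^\mu(\ze)|\ge\Lambda(U^\mu\circ M_\ze^{-1})=\int h(M_\ze(t))\,d\mu(t)-h(M_\ze(\infty)).
$$
The integral is nonnegative, and the last term is given by \eqref{ray} with $u=-(1-v)/2$. It therefore suffices to find, for each $0\le v<1$, a value of $T$ with
\begin{equation}\label{need}
\frac1\gamma\int\log\left(v+\frac{(1-v)^2}{4y^2}\right)d\sigma\le-\frac{2\tau_*}\gamma(1-v).
\end{equation}

Put $\beta:=(1-T^2)/2$ and $y_0:=1-\beta$. Under $\varpi_{\pi/2}$ the variable $y$ has the arcsine distribution on $[T^2,1]$. By \eqref{density} we may thus substitute
$$
y=y_0+\beta\cos\chi=\tfrac14\left|1+T+(1-T)e^{i\chi}\right|^2,\qquad d\sigma=(\gamma+\beta\cos\chi)\frac{d\chi}\pi,
$$
with $0\le\chi\le\pi$. This gives
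$$
\int\log(2y)\,d\sigma=\gamma\log\frac{(1+T)^2}2+\frac{(1-T)^2}2,
$$
which equals $\tau_*$ when $T=T_*$. The moments $m_j:=\gamma^{-1}\int y^j\,d\sigma$ are
\begin{align*}
m_1&=y_0+\frac{\beta^2}{2\gamma},&m_2&=y_0^2+\frac{\beta^2}2+\frac{y_0\beta^2}\gamma,\\
m_{-1}&=\frac{\gamma+T-y_0}{\gamma T},&m_{-2}&=\frac{\gamma y_0-\beta^2}{\gamma T^3}.
\end{align*}
For $T=T_*$ we have $\tau_*/\gamma=0.52491\ldots$, $m_1=0.85555\ldots$, $m_2=0.74851\ldots$ and $m_{-1}=1.19893\ldots$. For $T=0.7$ we have $2\tau_*/\gamma<0.9707$ and $m_{-2}=1.7022\ldots$.

Take the factor $(2y)^{-j}$ out of the logarithm in \eqref{need}, and apply Jensen's inequality to the rest. With $(T,j)=(T_*,2)$, $(T_*,1)$ and $(0.7,0)$, respectively, \eqref{need} follows from
\begin{align*}
1+v+v^2&\le e^{1.049v}&&(0\le v\le0.1),\\
1.7112v+0.5995(1-v)^2&\le e^{0.525(2v-1)}&&(0.1\le v\le0.39),\\
v+0.4256(1-v)^2&\le e^{-0.9707(1-v)}&&(0.39\le v\le1).
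\end{align*}
The first inequality follows from $e^x\ge1+x+x^2/2$. In the second, the left side minus the right side is convex, and it is negative at both endpoints: $0.6568<e^{-0.42}$ and $0.8905<e^{-0.1155}$. The third follows from $e^{-x}\ge1-x+x^2/2-x^3/6$, because $0.0293+0.0455t-0.1525t^2>0$ for $0\le t\le0.61$. Hence $\tau\ge\tau_*$, and Theorem~\ref{half} is proved.

\end{document}
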